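\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathbb G}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The mean field limit for bosons with non-Hermitian interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large $N$ limit of $N$ bosons evolving from a product state
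under a non-Hermitian mean field Hamiltonian with an arbitrary bounded pair
interaction $V$. The non-Hermitian Hartree equation was recently found to give
the wrong answer, and the correct limit was known only in solvable cases. We
show that the condensate at time $T$ is the endpoint of a boundary value
problem for two coupled Hartree equations, one running forward and one
backward in time. The reduced density matrices converge in trace norm with the
optimal rate $1/N$, and the wave function is approximated in norm by a
non-self-adjoint Bogoliubov evolution. This holds up to times of order
$\|V\|^{-1}\log(1+\|V\|/\|\im V\|)$, which is the best possible scale. For weak
two-body losses in $\mathbb R^3$ the trace norm estimate is uniform in time.
Finally, the non-Hermitian Hartree equation is correct for all initial states
if and only if the Hamiltonian is Hermitian up to a constant or
non-interacting.
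\end{abstract}

\section{Introduction}

Consider $N\ge2$ bosons with one-particle states in a separable Hilbert space
$\h$. Their joint state lies in the symmetric tensor power $\h^{\otimes_sN}$.
We study the solution of
\begin{equation}\label{eq:schr}
i\partial_t\Psi_t=H_N\Psi_t,\qquad \Psi_0=\varphi^{\otimes N},
\end{equation}
for a unit vector $\varphi\in\h$ and the mean field Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N h_j+\frac1{N-1}\sum_{1\le i<j\le N}V_{ij}.
\end{equation}
The operator $h$ is self-adjoint, but the pair interaction $V$ need not be.
Bounded non-Hermitian one-body terms are included, because $V=O_1+O_2$
contributes $\sum_jO_j$ to \eqref{eq:HN}. The norm of $\Psi_t$ changes in time,
and the state is described by the normalized reduced density matrices
\[
\gamma^{(k)}_t=\|\Psi_t\|^{-2}\,\Tr_{k+1,\dots,N}|\Psi_t\ra\la\Psi_t|.
\]
Our aim is to compute $\gamma_t^{(k)}$ and $\|\Psi_t\|$ for large $N$.

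Equation \eqref{eq:schr} governs a gas with losses when one conditions on the
event that no loss has been detected \cite{DCM}. In that case $\im V\le0$, and
$\|\Psi_t\|^2$ is the probability of the event. The equation also underlies the
quantum algorithm for nonlinear differential equations of Lloyd et al.\
\cite{Lloyd}, which uses many copies of a state to produce a nonlinearity.

For Hermitian $V$ the limit is well understood. The matrix $\gamma_t^{(k)}$
converges to the $k$-th tensor power of the projector onto the solution of the
Hartree equation \cite{Hepp,Spohn,RS,KP,Pickl}, the optimal rate is $1/N$
\cite{ES,CLS,MPP}, and $\Psi_t$ is approximated in norm by Bogoliubov theory
\cite{LNS,MPP}. For non-Hermitian $V$, one may postulate that $\Psi_t$ stays a
product. Up to a scalar factor, this leads to the \emph{non-Hermitian Hartree
equation}
\begin{equation}\label{eq:naive}
i\partial_t\psi_t=\Big(h+\|\psi_t\|^{-2}\,
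\Tr_2\big[V\,(1\otimes|\psi_t\ra\la\psi_t|)\big]\Big)\psi_t,\qquad\psi_0=\varphi,
\end{equation}
which is used in \cite{GKN,GL,Lloyd}, among many other works.

Ginzburg, Rademacher and De Palma \cite{GRD} recently showed that
\eqref{eq:naive} can be wrong. In finite dimension they computed
$\partial_t^2\gamma^{(1)}_t$ at $t=0$, and found a term of order one that
\eqref{eq:naive} misses. They also solved a diagonal model of qubits, in which
the limit exists, differs from $\psi_t$, and for one initial condition becomes
mixed at a finite time. They point out that there is no systematic theory for
general non-Hermitian Hamiltonians, and they ask for conditions under which a
mean field description is valid. To our knowledge, no general theorem on the
limit of $\gamma^{(1)}_t$ has been available, even for short times and two
modes.

The following heuristic suggests what should replace \eqref{eq:naive}. Fix the
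time $T$ of observation and let $\Phi_t=e^{i(T-t)H_N^*}\Psi_T$. Then
$\|\Psi_T\|^2=\la\Phi_t,\Psi_t\ra$ for all $t\le T$. The part of $\Psi_t$ that
matters at time $T$ is thus the part that overlaps with $\Phi_t$, and it may be
exponentially small. If the relevant parts of $\Psi_t$ and $\Phi_t$ are close
to products $u_t^{\otimes N}$ and $w_t^{\otimes N}$, the mean field at time $t$
should be computed from the oblique projector
$|u_t\ra\la w_t|/\la w_t,u_t\ra$. The vector $u_t$ is known at $t=0$, and
$w_t$ is tied to it by $w_T=u_T$. This gives the forward-backward system
\eqref{eq:FB} below.

Equations of this type have long been used as formal stationary phase or
variational approximations to transition amplitudes and expectation values
\cite{Levit,BV}; see \cite{OST} for collective spins. For quadratic
non-Hermitian Hamiltonians, the relation between complex trajectories and the
real center of a wave packet was worked out in \cite{GS,LST}.

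In this work we derive the forward-backward system from \eqref{eq:schr}. We
prove
\begin{enumerate}
\item in Theorem \ref{thm:trace} that $\gamma_T^{(k)}$ converges with rate
$k/N$ to the condensate $u_T$, and that $\|\Psi_T\|$ is comparable to
$\|u_T\|^N$, on a time scale which is optimal by Proposition \ref{prop:sharp};
\item in Theorem \ref{thm:global} that the same holds uniformly in $T$ for a
weak absorbing potential in $\mathbb R^3$;
\item in Theorem \ref{thm:bog} a norm approximation of $\Psi_T$ with error
$N^{-1/2}$;
\item in Theorem \ref{thm:rigid} a necessary and sufficient condition for
\eqref{eq:naive} to be correct.
\end{enumerate}
We do not treat unbounded interactions. For general $V$ we also do not describe
the state at later times, when the description by one solution of
\eqref{eq:FB} can fail.

The proof counts excitations with respect to the oblique projector. In this
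frame the generator contains no term that creates or destroys a single
excitation out of the condensate, and the counting estimates of
\cite{Pickl,KP} can be applied. The remaining non-Hermitian terms are absorbed
by an exponential weight whose rate decreases in time. For Hermitian dynamics,
such weights were used in \cite{KRS}; see also \cite{GRD2}. To reach the rate
$1/N$ we show that the sector with an odd number of excitations is small, as
was done in the Hermitian case by Mitrouskas, Petrat and Pickl \cite{MPP}. The
passage to Fock space is that of \cite{LNSS,LNS}.

\section{Main results}

The following conditions are in force throughout.

\medskip\noindent\textbf{Assumptions A.1.}
\begin{enumerate}
\item $h$ is self-adjoint on $\h$, and $\|\varphi\|=1$.
\item $V\neq0$ is a bounded operator on $\h\otimes\h$ that commutes with the
exchange of the two factors.
\end{enumerate}
Then $H_N$ generates a group, so $\Psi_t\ne0$ for all $t$. We write
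$\re V=(V+V^*)/2$ and $\im V=(V-V^*)/2i$.

\begin{definition}
Let $M$ be bounded and exchange symmetric on $\h\otimes\h$. For $u,w\in\h$
define the operator $M^{w,u}$ on $\h$ by
$\la f,M^{w,u}g\ra=\la f\otimes w,M\,g\otimes u\ra$. If $\la w,u\ra\ne0$, let
\[
A_M(u,w)=\frac{M^{w,u}}{\la w,u\ra}-\mu_M(u,w),\qquad
\mu_M(u,w)=\frac{\la w\otimes w,M\,u\otimes u\ra}{2\la w,u\ra^2}.
\]
\end{definition}
The operator $A_M(u,w)$ is linear in $M$ and does not change when $u$ or $w$ is
multiplied by a nonzero scalar. Its adjoint is $A_{M^*}(w,u)$.

\begin{definition}
The \emph{forward-backward Hartree system} on $[0,T]$ is
\begin{equation}\label{eq:FB}
\begin{aligned}
i\partial_tu_t&=\big(h+A_V(u_t,w_t)\big)u_t, & u_0&=\varphi,\\
i\partial_tw_t&=\big(h+A_V(u_t,w_t)^*\big)w_t, & w_T&=u_T.
\end{aligned}
\end{equation}
A solution is a pair of continuous functions with $\la w_t,u_t\ra\neq0$ that
satisfies the integral form of these equations. Along a solution
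$\la w_t,u_t\ra=\|u_T\|^2$ is constant. We set
\[
\hat u_t=\frac{u_t}{\|u_T\|},\qquad \hat w_t=\frac{w_t}{\|u_T\|},\qquad
P(t)=|\hat u_t\ra\la\hat w_t|,\qquad Q(t)=1-P(t),
\]
and $A(t)=A_V(u_t,w_t)$. Note that $P(T)$ is the orthogonal projector onto
$\mathbb Cu_T$.
\end{definition}

\noindent\textbf{Notation.} Scalar products are antilinear in the first
argument. A subscript on an operator indicates the particle on which it acts.
We write $C$ for universal constants that may vary between occurrences. They do
not depend on $N,k,T,\h,h,V,\varphi$, nor on the small universal constants
$c,c'$ below, which are fixed last.

\subsection{Convergence of the reduced densities}

Let $\phi_t$ be the solution of the ordinary Hartree equation
$i\partial_t\phi_t=(h+A_{\re V}(\phi_t,\phi_t))\phi_t$ with $\phi_0=\varphi$.
It is global and has norm one. Let
\begin{equation}\label{eq:Tstar}
T_*=\frac{c}{\|V\|}\log\Big(1+\frac{\|V\|}{\|\im V\|}\Big),
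\end{equation}
with $T_*=\infty$ if $\im V=0$. In all cases $T_*\ge c\log2/\|V\|$. All proofs
are given in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:FB}
For $0\le T\le T_*$, the system \eqref{eq:FB} has exactly one solution with
$\|u_t-\phi_t\|\le\frac14$ and $\|w_t-u_t\|\le\frac14$ on $[0,T]$. It satisfies
\begin{equation}\label{eq:FBbound}
\|u_t-\phi_t\|+\|w_t-u_t\|\le\frac{\|\im V\|}{\|V\|}\big(e^{C\|V\|T}-1\big).
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:trace}
Let $0\le T\le T_*$, and let $(u,w)$ be the solution from Lemma \ref{lem:FB}.
For all $N\ge2$ and $1\le k\le N$,
\[
\Tr\big|\gamma_T^{(k)}-P(T)^{\otimes k}\big|\le Ce^{C\|V\|T}\,\frac kN,
\qquad\qquad
\tfrac12\|u_T\|^N\le\|\Psi_T\|\le3\|u_T\|^N.
\]
\end{theorem}

\begin{remark}
The whole solution of \eqref{eq:FB} depends on $T$. For $t<T$ the vector $u_t$
is in general not the condensate of $\Psi_t$, which is obtained by solving
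\eqref{eq:FB} on $[0,t]$. If $\im V=0$, then $u=w=\phi$ and we recover the
usual Hartree limit for all times.
\end{remark}

\begin{remark}
The model of \cite{GRD} is $h=0$, $V=i\sigma_z\otimes\sigma_z$. Here
$m=\la\hat w_t,\sigma_z\hat u_t\ra$ is constant in $t$, and \eqref{eq:FB}
reduces to
\[
\operatorname{artanh}m=\operatorname{artanh}\la\varphi,\sigma_z\varphi\ra+2Tm.
\]
For $\la\varphi,\sigma_z\varphi\ra=0$ the solution $m=0$ bifurcates at
$T=\frac12$. This is the transition time found in \cite{GRD}.
\end{remark}

The next statement shows that \eqref{eq:Tstar} cannot be improved, apart from
the value of $c$. The Hermitian part of the example is the two-axis twisting
Hamiltonian of \cite{KU}.

\begin{proposition}\label{prop:sharp}
Let $f_0,f_1$ be an orthonormal basis of $\h=\mathbb C^2$. Let $h=0$,
$\varphi=f_0$, $0<\eta<1$ and
\begin{equation}\label{eq:example}
V=i(1+\eta)|f_1\otimes f_1\ra\la f_0\otimes f_0|
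-i(1-\eta)|f_0\otimes f_0\ra\la f_1\otimes f_1|,
\end{equation}
so that $\|V\|=1+\eta$ and $\|\im V\|=\eta$. If
\[
T>T_\eta:=\frac{\operatorname{arcosh}(1/\eta)}{2\sqrt{1-\eta^2}},
\]
then no subsequence of $\gamma_T^{(1)}$ converges to $P(T)$, for any solution
of \eqref{eq:FB}.
\end{proposition}
Indeed, $T_\eta\le C\|V\|^{-1}\log(1+\|V\|/\|\im V\|)$ for all $\eta\in(0,1)$.

The restriction on $T$ disappears when the losses are weak and the gas can
disperse.

\medskip\noindent\textbf{Assumptions A.2.}
\begin{enumerate}
\item $\h=L^2(\mathbb R^3)$, $h=-\Delta$, and $V$ is multiplication by
$v(x_1-x_2)$, where $v$ is even and $\im v\le0$.
\item With $\nu=\|v\|_{L^1}+\|v\|_{L^\infty}$ and
$M_\varphi=\|\varphi\|_{L^1}+\|\varphi\|_{L^2}$, we have
$\varepsilon:=\nu M_\varphi\le c'$.
\end{enumerate}
We denote the norm of $L^2+L^\infty$ by $\|\cdot\|_*$, and write
$\la t\ra=1+|t|$.

\begin{lemma}\label{lem:FBglobal}
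Under Assumptions A.2, the system \eqref{eq:FB} has for every $T\ge0$ a
solution with
\[
\|u_t\|,\ \|w_t\|\le2,\qquad \|u_T\|\ge\tfrac12,\qquad
\|u_t\|_*+\|w_t\|_*\le CM_\varphi\la t\ra^{-3/2}.
\]
\end{lemma}

\begin{theorem}\label{thm:global}
Under Assumptions A.2, let $(u,w)$ be the solution from Lemma
\ref{lem:FBglobal}. For all $T\ge0$, $N\ge2$ and $1\le k\le N$,
\[
\Tr\big|\gamma_T^{(k)}-P(T)^{\otimes k}\big|\le C\,\frac kN,\qquad\qquad
\tfrac12\|u_T\|^N\le\|\Psi_T\|\le3\|u_T\|^N.
\]
\end{theorem}

\subsection{Norm approximation of the wave function}

Let $\mathcal F=\bigoplus_{n\ge0}\h^{\otimes_sn}$ be the Fock space, with
vacuum $\Omega$ and number operator $\N$. For $K\in\h\otimes_s\h$ and an
orthonormal basis $(g_j)$ of $\h$, put
\[
a^*(K)=\sum_{i,j}\la g_i\otimes g_j,K\ra\,a^*(g_i)a^*(g_j),
\]
and let $a(K)$ be its adjoint. For the solution from Lemma \ref{lem:FB} we
define two pair kernels and a one-particle operator by
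\begin{gather*}
K^+=(Q\otimes Q)V\,\hat u\otimes\hat u,\qquad
K^-=(Q^*\otimes Q^*)V^*\,\hat w\otimes\hat w,\\
\la f,K^0g\ra=\la Q^*f\otimes\hat w,\,V\,\hat u\otimes Qg\ra.
\end{gather*}
The Bogoliubov equation is
\begin{equation}\label{eq:bog}
i\partial_t\chi_t=\mathbb H(t)\chi_t,\quad\chi_0=\Omega,\qquad
\mathbb H=d\Gamma(h+A+K^0)+\tfrac12\big(a^*(K^+)+a(K^-)\big).
\end{equation}
A solution is a bounded function $[0,T]\to\mathcal F$ whose components
$\chi_t^{(n)}$ are continuous and satisfy the integral form of \eqref{eq:bog}.
We normalize the symmetric product so that
$\|\hat u_T^{\otimes(N-n)}\otimes_s\chi\|=\|\chi\|$ for
$\chi\in(u_T^\perp)^{\otimes_sn}$.

\begin{theorem}\label{thm:bog}
For $0\le T\le T_*$, equation \eqref{eq:bog} has a unique solution. It
satisfies $\chi_T^{(n)}\in(u_T^\perp)^{\otimes_sn}$, and for all $N\ge2$,
\begin{gather*}
\Big\|\frac{\Psi_T}{\|u_T\|^N}
-\sum_{n=0}^N\hat u_T^{\otimes(N-n)}\otimes_s\chi_T^{(n)}\Big\|
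\le\frac{Ce^{C\|V\|T}}{\sqrt N},\\
\Big|\frac{\|\Psi_T\|^2}{\|u_T\|^{2N}}-\|\chi_T\|^2\Big|
\le\frac{Ce^{C\|V\|T}}{N}.
\end{gather*}
\end{theorem}

\begin{remark}
It follows that
\[
\liminf_{N\to\infty}N\Tr|\gamma_T^{(1)}-P(T)|
\ge\liminf_{N\to\infty}N\Tr\big(Q(T)\gamma^{(1)}_T\big)
\ge2\|\chi_T^{(2)}\|^2/\|\chi_T\|^2.
\]
The rate $1/N$ in Theorem \ref{thm:trace} is therefore optimal whenever the
Bogoliubov evolution has created pairs.
\end{remark}

\subsection{Validity of the non-Hermitian Hartree equation}

Let $p^\psi$ be the orthogonal projector onto $\mathbb C\psi$, and let
$q^\psi=1-p^\psi$. For a unit vector $\varphi$ define
\[
r=q^\varphi(\im V)^{\varphi,\varphi}\varphi,\qquad
\mathcal D(\varphi)=q^\varphi\,V^{r,\varphi}\varphi.
\]

\begin{theorem}\label{thm:rigid}
Let $\psi_t$ solve \eqref{eq:naive}. Then
\begin{equation}\label{eq:defect}
\lim_{N\to\infty}\Tr\big|\gamma_T^{(1)}-p^{\psi_T}\big|
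=2\|\mathcal D(\varphi)\|\,T^2+o(T^2)\qquad\text{as }T\downarrow0.
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $\gamma^{(1)}_T\to p^{\psi_T}$ in trace norm for all $\varphi$ and
all $T\ge0$.
\item[(ii)] $\mathcal D$ vanishes on a nonempty open subset of the unit sphere.
\item[(iii)] On $\h\otimes_s\h$, either $\im V$ is a multiple of the identity,
or $V=O_1+O_2$ for a bounded operator $O$ on $\h$.
\end{enumerate}
\end{theorem}

\begin{remark}
The vector $\mathcal D(\varphi)$ corresponds to the term found in \cite{GRD} by
differentiating twice at $t=0$ for fixed $N$. The theorem adds that this term
describes the limit at positive times, and that it vanishes identically only in
the two trivial cases. Otherwise \eqref{eq:naive} fails for an open and dense
set of initial states. This applies in particular to the interacting
non-Hermitian dimers of \cite{GKN,GL}.
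\end{remark}

\begin{remark}
Suppose that $\dim\h<\infty$ and that (iii) fails. Then no autonomous first
order equation on pure states describes the limit. By \eqref{eq:defect}, its
vector field would have to be that of \eqref{eq:naive}.
\end{remark}

\section{Proofs}\label{sec:proofs}

We work in the interaction picture. This replaces $h$ by $0$ and $V$ by
$V(t)=e^{it(h_1+h_2)}Ve^{-it(h_1+h_2)}$, and it leaves all norms and traces in
the statements unchanged. The equations then have bounded, strongly continuous
coefficients. The proofs of Lemma \ref{lem:FB} and Theorem \ref{thm:trace}
apply to any $V(t)$ which, together with its adjoint, is piecewise strongly
continuous. In that case $\|V\|$ and $\|\im V\|$ stand for suprema over $t$.

When we use $T\le T_*$, we rescale time so that $\|V\|=1$ and put
$\eta=\|\im V\|$. Bernoulli's inequality gives
\begin{equation}\label{eq:bern}
\eta\,(e^{\ell T}-1)\le\ell c\qquad\text{for }0\le\ell\le1/c.
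\end{equation}

We begin with three lemmas on the excitations. They are proved in Section
\ref{sec:lemmas}. Let $\kk=\mathbb Ce_0\oplus\h$, where $e_0$ is an additional
unit vector. Let $p=|e_0\ra\la e_0|$, $q=1-p$ and $\N=\sum_{j=1}^Nq_j$. We
identify $\kk^{\otimes_sN}$ with the subspace $\{\N\le N\}$ of $\mathcal F$ by
$\sum_ne_0^{\otimes(N-n)}\otimes_s\chi^{(n)}\leftrightarrow\bigoplus_n\chi^{(n)}$.
For any solution of \eqref{eq:FB}, define $J(t):\h\to\kk$ and $L(t):\kk\to\h$
by
\[
Jf=\la\hat w,f\ra e_0+Qf,\qquad L(ze_0+g)=z\hat u+Qg
\qquad(z\in\mathbb C,\ f,g\in\h).
\]
Then
\begin{equation}\label{eq:JL}
LJ=1,\qquad pJ=JP,\qquad Lp=PL,
\end{equation}
and $J(T)$ is an isometry with $J(T)\hat u_T=e_0$. We put
\[
X_t=\|u_T\|^{-N}J(t)^{\otimes N}\Psi_t,\qquad\text{so that}\qquad
\|X_T\|=\|\Psi_T\|/\|u_T\|^N.
\]

\begin{lemma}\label{lem:frame}
Let $B=0\oplus A$, $Z=V-A_1-A_2$ and $Y=(J\otimes J)Z(L\otimes L)$. Then
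$p_2Yp_2=0$, $X_0=e_0^{\otimes N}$, and
\[
i\partial_tX_t=\G X_t,\qquad \G=\sum_jB_j+\frac1{N-1}\sum_{i<j}Y_{ij}.
\]
\end{lemma}

An operator $M$ on $\kk\otimes\kk$ splits into blocks $\pi'M\pi$ with
$\pi,\pi'\in\{p_1p_2,\,p_1q_2,\,q_1p_2,\,q_1q_2\}$. Let $M^{[r]}$ be the sum of
the blocks in which $\pi$ and $\pi'$ together contain $r$ factors $q$.

\begin{lemma}\label{lem:blocks}
Let $M$ be bounded and exchange symmetric, with $p_2Mp_2=0$. Then
$M=M^{[2]}+M^{[3]}+M^{[4]}$, and on $\kk^{\otimes_sN}$
\[
\frac1{N-1}\sum_{i<j}M^{[r]}_{ij}=\sum_m\mathbb M^{[r]}_m,
\]
where $\mathbb M_m^{[r]}$ changes $\N$ by $m$. Here $m\in\{0,\pm2\}$ for $r=2$,
$m=\pm1$ for $r=3$, and $m=0$ for $r=4$. Moreover,
\begin{align}
\|\mathbb M^{[r]}_m\Phi\|&\le C\|M^{[r]}\|\,N^{1-r/2}\,\|(\N+1)^{r/2}\Phi\|,
\label{eq:block1}\\
|\la\Phi,\mathbb M^{[r]}_m\Phi\ra|&\le C\|M^{[r]}\|\,\la\Phi,(\N+1)\Phi\ra.
\label{eq:block2}
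\end{align}
\end{lemma}

We write $\G^{\odd}=\mathbb Y^{[3]}_1+\mathbb Y^{[3]}_{-1}$ and
$\G^{\ev}=\G-\G^{\odd}$. The components of a vector $\Phi$ with even and odd
$\N$ are $\Phi^{\ev}$ and $\Phi^{\odd}$.

\begin{lemma}\label{lem:prop}
There is a universal constant $C_1$ with the following property. Let
$\alpha,\beta\ge0$ be continuous functions on $[0,T]$ such that
\[
\|Y^{[2]}\|+\|Y^{[3]}\|\le\alpha(t),\qquad\im\G\le\beta(t)(\N+1).
\]
Put $\Lambda(t)=C_1\int_0^t\alpha$ and $\theta=\int_0^T\beta e^{\Lambda}$, and
assume $\theta\le\frac14$. For $j=0,1,2$ let
\[
\kappa_j(t)=e^{-\Lambda(t)}\Big(1-\frac j4-\int_0^t\beta e^\Lambda\Big),\qquad
\|\Phi\|_{j,t}=\big\|e^{\kappa_j(t)(\N+1)}\Phi\big\|.
\]
Then the $\kappa_j$ are nonincreasing with values in $(0,1]$, and the following
holds.
\begin{enumerate}
\item For $j=0,1$ and $0\le s\le2$,
\begin{equation}\label{eq:moments}
\|(\N+1)^s\Phi\|\le\|(\N+1)^s\Phi\|_{j+1,t}\le Ce^{s\Lambda(t)}\|\Phi\|_{j,t}.
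\end{equation}
\item If $i\partial_t\Phi=\G\Phi+F$ or $i\partial_t\Phi=\G^{\ev}\Phi+F$, then
\begin{equation}\label{eq:duhamel}
\|\Phi_t\|_{j,t}\le\|\Phi_0\|_{j,0}+\int_0^t\|F_s\|_{j,s}\,ds.
\end{equation}
\item We have
\begin{equation}\label{eq:apriori}
\|X_t\|_{0,t}\le3,\qquad\|X^{\odd}_t\|_{1,t}\le Ce^{2\Lambda(t)}N^{-1/2}.
\end{equation}
\item If $\|X_T\|\ge\frac12$, then
$\Tr|\gamma^{(k)}_T-P(T)^{\otimes k}|\le Ce^{3\Lambda(T)}k/N$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of Theorems \ref{thm:trace}, \ref{thm:global},
\ref{thm:bog}, \ref{thm:rigid} and of Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
By Lemma \ref{lem:FB} we have $\|\hat u\|,\|\hat w\|\le2$. Hence $A$, $J$, $L$
and $Y$ are bounded by $C$, and we can take $\alpha=C$.

Let $\delta=\sup_t\|w_t-u_t\|\le\eta(e^{CT}-1)$. The operator $A_{\re V}(u,u)$
is self-adjoint, so $\|\im A\|\le C(\eta+\delta)$. Since
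$J^*(ze_0+g)=z\hat w+Q^*g$, we have $\|L-J^*\|\le C\delta$. Thus $Y$ differs by
at most $C\delta$ from $(J\otimes J)Z(J\otimes J)^*$, and
$\|\im Y\|\le C(\eta+\delta)$. Lemma \ref{lem:blocks} applies to $\im Y$ and
gives
\[
\pm\im\G\le\beta\,(\N+1),\qquad\beta=C\eta e^{CT}.
\]
By \eqref{eq:bern},
\[
\theta\le C\eta e^{CT}(e^{CT}-1)\le C\eta(e^{2CT}-1)\le Cc.
\]
For small $c$, Lemma \ref{lem:prop} therefore applies and gives $\|X_T\|\le3$.
By \eqref{eq:moments} and \eqref{eq:apriori},
\[
\partial_t\|X_t\|^2=2\la X_t,\im\G\,X_t\ra
\ge-2\beta\|(\N+1)^{1/2}X_t\|^2\ge-C\beta e^{\Lambda(t)}.
\]
Hence $\|X_T\|^2\ge1-C\theta\ge\frac14$ for small $c$. This proves the bounds
on $\|\Psi_T\|$, and part 4 of Lemma \ref{lem:prop} gives the trace norm
estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\rho(t)=\varepsilon\la t\ra^{-3/2}$. For $f,g\in L^2$ we have
\[
\|V\,f\otimes g\|\le\sup_y\|v(\cdot-y)f\|\,\|g\|\le C\nu\|f\|_*\|g\|,
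\]
and the same holds for $V^*$. Lemma \ref{lem:FBglobal} then gives
\[
\|VP_j\|+\|P_jV\|+\|A\|\le C\rho,\qquad j=1,2.
\]
These bounds are unchanged in the interaction picture. By \eqref{eq:JL}, every
block of $Y$ that contains a factor $p$ has norm at most $C\rho$. The remaining
block is $Q_1Q_2ZQ_1Q_2$, which differs from $V$ by at most $C\rho$.

Hence $Y=\widetilde V+Y'$, where $\widetilde V$ is $V$ extended by zero from
$\h\otimes\h$ to $\kk\otimes\kk$, and where $p_2Y'p_2=0$ and
$\|Y'\|\le C\rho$. Since $\im\widetilde V\le0$, Lemma \ref{lem:blocks} shows
that we can take $\alpha=\beta=C\rho$. Then $\Lambda(T)+\theta\le C\varepsilon$
for all $T$, and Lemma \ref{lem:prop} applies if $c'$ is small.

For the lower bound on $\|X_T\|$ we use the vacuum component. The operators
$B_j^*$ and $\widetilde V^*_{ij}$ annihilate $e_0^{\otimes N}$, so
\eqref{eq:block1} gives $\|\G^*e_0^{\otimes N}\|\le C\rho$. Therefore
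\[
\|X_T\|\ge|\la e_0^{\otimes N},X_T\ra|
\ge1-C\int_0^T\rho(t)\|X_t\|\,dt\ge1-C\varepsilon\ge\tfrac12.
\]
Parts 3 and 4 of Lemma \ref{lem:prop} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bog}]
We indicate the dependence on $N$ by writing $X_N$ and $\G_N$, and we extend
$\G_N$ by zero to the sectors $\N>N$ of $\mathcal F$. The weights $\kappa_j$
from the proof of Theorem \ref{thm:trace} do not depend on $N$. They are
nonincreasing, so \eqref{eq:duhamel} remains true for the extended operators.

Because $Q\hat u=0$ and $Q^*\hat w=0$, the terms $A_1+A_2$ do not contribute to
the nonzero blocks of $Y^{[2]}$. These blocks are
\[
|K^+\ra\la e_0\otimes e_0|,\qquad |e_0\otimes e_0\ra\la K^-|,\qquad
e_0\otimes g\mapsto K^0g\otimes e_0,
\]
and the last one with the particles exchanged. On the sectors $\N\le N$ we
thus have
\[
\G_N^{\ev}=d\Gamma(A)+\frac{N-\N}{N-1}\,d\Gamma(K^0)
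+\tfrac12a^*(K^+)\,b_N(\N)+\tfrac12b_N(\N)\,a(K^-)+\mathbb Y^{[4]}_0,
\]
where $b_N(n)=\sqrt{(N-n)(N-n-1)}/(N-1)$.

For $n\le N$, both $b_N(n)$ and $(N-n)/(N-1)$ differ from $1$ by at most
$C(n+1)/N$. On the $n$-th sector each term of $\mathbb H$ has norm at most
$C(n+1)$, which is at most $C(n+1)^2/N$ if $n>N$. Together with
\eqref{eq:block1} and $\kappa_2\le1$, this gives
\begin{equation}\label{eq:GH}
\begin{aligned}
\|(\G_N^{\ev}-\mathbb H)\Phi\|_{2,t}&\le CN^{-1}\|(\N+1)^2\Phi\|_{2,t},\\
\|\G_N^{\odd}\Phi\|_{2,t}&\le CN^{-1/2}\|(\N+1)^{3/2}\Phi\|_{2,t}.
\end{aligned}
\end{equation}
For $N'\ge N$, the difference $\Phi=X_N^{\ev}-X_{N'}^{\ev}$ vanishes at $t=0$
and solves
\[
i\partial_t\Phi=\G_N^{\ev}\Phi+(\G_N^{\ev}-\G_{N'}^{\ev})X_{N'}^{\ev}
+\G_N^{\odd}X_N^{\odd}-\G_{N'}^{\odd}X_{N'}^{\odd}.
\]
By \eqref{eq:GH}, \eqref{eq:moments} and \eqref{eq:apriori}, each of the three
source terms is at most $Ce^{Ct}/N$ in the norm $\|\cdot\|_{2,t}$. By
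\eqref{eq:duhamel}, the sequence $X_N^{\ev}$ is Cauchy, uniformly on $[0,T]$.
Its limit $\chi$ satisfies
\[
\|X_{N,t}^{\ev}-\chi_t\|\le Ce^{CT}/N,\qquad\text{while}\qquad
\|X_{N,t}^{\odd}\|\le Ce^{CT}/\sqrt N.
\]
Passing to the limit in each sector shows that $\chi$ solves \eqref{eq:bog}.
The components of $X_{N,T}$ lie in $(u_T^\perp)^{\otimes_sn}$, hence so do those
of $\chi_T$. Both estimates of the theorem now follow, because $J(T)$ is an
isometry and $\|X_N\|^2=\|X_N^{\ev}\|^2+\|X_N^{\odd}\|^2$.

For uniqueness, let $\chi$ be a bounded solution with zero initial value. Then
\[
\|\chi^{(n)}_t\|\le C(n+1)\int_0^t\max_{|n'-n|\le2}\|\chi_s^{(n')}\|\,ds.
\]
After $l$ iterations we get
$\|\chi_t^{(n)}\|\le(2Ct)^l\binom{n+l}{l}\sup_s\|\chi_s\|$. This tends to zero
as $l\to\infty$ if $2Ct<1$. Repeating the argument on consecutive intervals
gives $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
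\emph{The expansion \eqref{eq:defect}.} After multiplying $\psi_t$ by a scalar,
we may assume that $i\partial_t\psi=A_V(\psi,\psi)\psi$. As $T\downarrow0$, the
vectors $u_t,w_t,\psi_t$ equal $\varphi+O(T)$ on $[0,T]$. The difference
$d=w-u$ satisfies $d_T=0$ and
\[
i\partial_td=A_V(u,w)^*w-A_V(u,w)u=-2iA_{\im V}(\varphi,\varphi)\varphi+o(1),
\]
by strong continuity of $V(t)$ and $V(t)^*$. Hence
$q^\varphi d_t=2(T-t)r+o(T)$. Next,
\[
i\partial_t(u-\psi)=\big(A_V(u,u+d)-A_V(u,u)\big)u+O(\|u-\psi\|).
\]
Since $d=O(T)$, this gives $u-\psi=O(T^2)$. By linearization at $\varphi$, the
first term on the right equals $V^{q^\varphi d,\varphi}\varphi+o(T)$, up to a
multiple of $\varphi$. Integrating, we find
\[
q^\varphi(u_T-\psi_T)=-iT^2\mathcal D(\varphi)+o(T^2).
\]
Now \eqref{eq:defect} follows from Theorem \ref{thm:trace} and the identity
$\Tr|p^u-p^\psi|=2\|q^\psi(u-\psi)\|/\|u\|$. In particular, (i) implies (ii).

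\emph{(iii) implies (i).} If $V=O_1+O_2$ on symmetric vectors, then $\Psi_t$ is
a multiple of $\psi_t^{\otimes N}$. If $\im V$ is scalar on symmetric vectors,
then replacing $V$ by $\re V$ changes $\Psi_t$ and $\psi_t$ only by scalar
factors. In this case Theorem \ref{thm:trace} applies with $T_*=\infty$.

\emph{(ii) implies (iii).} Let $W=\im V$. For $u\neq0$ put
$K_M(u)=(q^u\otimes q^u)M\,u\otimes u$. Assume that $V$ is not of the form
$O_1+O_2$ on $\h\otimes_s\h$. By Lemma \ref{lem:onebody} below, the open set
$\mathcal U=\{u\ne0:K_V(u)\ne0\}$ is nonempty. Define
\[
R(u,w)=\la u,w\ra\,W^{u,w}w-\la u\otimes u,W\,w\otimes w\ra\,w.
\]
Then $R(u,w)\perp u$, and $R(\varphi,\varphi)=r$ for unit vectors $\varphi$.

The map $(u,w)\mapsto u\wedge V^{R(u,w),u}u$ is a continuous polynomial that is
holomorphic in $u$ and antiholomorphic in $w$. By (ii) and homogeneity, it
vanishes on an open subset of the diagonal $u=w$. Hence it vanishes
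identically. This means that
\[
\la f\otimes R(u,w),K_V(u)\ra=0\qquad\text{for all }f\perp u\text{ and all }w.
\]
Fix $u\in\mathcal U$. Choose $f\perp u$ such that the vector $y$ defined by
$\la\cdot\,,y\ra=\la f\otimes\cdot\,,K_V(u)\ra$ is nonzero. Then $y\perp u$,
and $\la y,R(u,w)\ra=0$ for all $w$. That is,
\begin{equation}\label{eq:divide}
\la u,w\ra\la y\otimes u,W\,w\otimes w\ra
=\la y,w\ra\la u\otimes u,W\,w\otimes w\ra\qquad\text{for all }w.
\end{equation}
The vectors $w\perp u$ with $\la y,w\ra\ne0$ are dense in $u^\perp$. Therefore
$\la u\otimes u,W\,w\otimes w\ra=0$ for all $w\perp u$, which says that
$K_W(u)=0$.

The function $\|u\|^4K_W(u)$ is a real polynomial in $u$. It vanishes on
$\mathcal U$, hence everywhere. By Lemma \ref{lem:onebody}, $W=O_1+O_2$ on
symmetric vectors for some bounded $O$. We insert this into \eqref{eq:divide}
and cancel a factor $\la u,w\ra$. By continuity,
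\[
\la u,w\ra\la y,Ow\ra=\la y,w\ra\la u,Ow\ra\qquad\text{for all }w.
\]
As before, $\la u,Ow\ra=0$ for all $w\perp u$. Thus $u\wedge O^*u=0$ on
$\mathcal U$, and so on all of $\h$. It follows that $O$ is a multiple of the
identity, and then so is $W$ on $\h\otimes_s\h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\mathcal M$ be the number of particles in the state $f_1$. Its parity is
conserved, so $\gamma_T^{(1)}=\operatorname{diag}(1-n_N,n_N)$. The only possible
pure limits are $p^{f_0}$ and $p^{f_1}$. We cannot have $P(T)=p^{f_1}$. Indeed,
$A_V(f_1,f_1)=0$, so solving \eqref{eq:FB} backward from time $T$ would give
$u_0\in\mathbb Cf_1$. It remains to show that $\liminf n_N>0$.

Let $V_0$ be the Hermitian operator \eqref{eq:example} with $\eta=0$, and let
$\Phi_s$ be the corresponding solution of \eqref{eq:schr}. Put
\[
\lambda=\Big(\frac{1+\eta}{1-\eta}\Big)^{1/4},\qquad
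S=\operatorname{diag}(1,\lambda),\qquad s=T\sqrt{1-\eta^2}.
\]
Then $V=\sqrt{1-\eta^2}\,(S\otimes S)V_0(S\otimes S)^{-1}$, so
$\Psi_T=S^{\otimes N}\Phi_s$. The function
$\vartheta\mapsto\log\|e^{\vartheta\mathcal M}\Phi_s\|^2$ is convex and vanishes
at $0$. Its derivative at $\log\lambda$ is $2Nn_N$. Hence
\begin{equation}\label{eq:nN}
2n_N\log\lambda\ge N^{-1}\log\|\Psi_T\|^2.
\end{equation}

Let $\sigma=|f_0\ra\la f_1|+|f_1\ra\la f_0|$. For small $\tau>0$ we consider
\[
F_N(\tau)=N^{-1}\log\|(e^{\tau\sigma})^{\otimes N}\Phi_s\|^2.
\]
The vector $(e^{\tau\sigma})^{\otimes N}\Phi_s$ is the solution at time $s+1$ of
\eqref{eq:schr} with the interaction $V_0$ on $[0,s]$ and
$i\tau(\sigma_1+\sigma_2)$ on $(s,s+1]$. For fixed $s$ and small $\tau$, Lemma
\ref{lem:FB} and Theorem \ref{thm:trace} apply to this interaction, with
$\phi_t=f_0$.

Write $u_t\in\mathbb C(f_0+x_tf_1)$ and $w_t\in\mathbb C(f_0+z_tf_1)$. By
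\eqref{eq:FBbound}, $x_t$ and $z_t$ are $O(\tau)$. On $[0,s]$ the system
\eqref{eq:FB} reads
\[
\dot x=\frac{\bar z+x^3}{1+\bar zx},\qquad
\dot z=\frac{\bar x+z^3}{1+\bar xz},\qquad x_0=0.
\]
On $(s,s+1]$ the vector $u$ is multiplied by $e^{\tau\sigma}$ and $w$ by
$e^{-\tau\sigma}$. Up to errors $O(\tau^3)$, we therefore have
$x_s=\bar z_0\sinh s$ and $z_s=z_0\cosh s$, and the final condition reads
$x_s+\tau=z_s-\tau$. This gives $z_0=2\tau e^s+O(\tau^3)$ and
$x_{s+1}=\tau e^{2s}+O(\tau^3)$.

The derivative $F_N'(\tau)$ is twice the expectation of $\sigma$ in the
one-particle density of $(e^{\tau\sigma})^{\otimes N}\Phi_s$. By Theorem
\ref{thm:trace} it converges to $4\tau e^{2s}+O(\tau^3)$. Since $F_N(0)=0$,
dominated convergence gives
\[
\lim_{N\to\infty}F_N(\tau)=2\tau^2e^{2s}+O(\tau^3).
\]
On the other hand,
$F_N(\tau)\le\log\|e^{\tau\sigma}S^{-1}\|^2+N^{-1}\log\|\Psi_T\|^2$. Expanding
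the largest eigenvalue of $S^{-1}e^{2\tau\sigma}S^{-1}$ to second order, we get
\[
\log\|e^{\tau\sigma}S^{-1}\|^2=2\tau^2\,\frac{\lambda^2+1}{\lambda^2-1}+O(\tau^3),
\qquad\frac{\lambda^2+1}{\lambda^2-1}=e^{\operatorname{arcosh}(1/\eta)}.
\]
If $T>T_\eta$, then $2s>\operatorname{arcosh}(1/\eta)$. Choosing $\tau$ small,
we obtain $\liminf N^{-1}\log\|\Psi_T\|^2>0$, and \eqref{eq:nN} completes the
proof.
\end{proof}

\subsection{Preliminaries for the proofs of the lemmas}

\emph{Counting.} If $\Phi\in\kk^{\otimes_sN}$, then by symmetry
\begin{equation}\label{eq:count}
\|q_1\Phi\|^2=\frac{\la\Phi,\N\Phi\ra}N,\qquad
\|q_1q_2\Phi\|^2=\frac{\la\Phi,\N(\N-1)\Phi\ra}{N(N-1)}
\le\frac{\|\N\Phi\|^2}{N^2}.
\end{equation}

\emph{Dispersion.} Unitarity and the $L^1$--$L^\infty$ bound for the free
evolution in $\mathbb R^3$ give
\begin{equation}\label{eq:disp}
\|e^{it\Delta}f\|_*\le C_2\la t\ra^{-3/2}\big(\|f\|_{L^1}+\|f\|_{L^2}\big)
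\end{equation}
with a universal constant $C_2$. We also use
$\int_0^\infty\la t-s\ra^{-3/2}\la s\ra^{-3/2}ds\le C\la t\ra^{-3/2}$, and the
bound
\begin{equation}\label{eq:tri}
\|(v*(g_1g_2))\,g_3\|_{L^1\cap L^2}\le C\nu\,\|g_j\|_*\prod_{i\ne j}\|g_i\|,
\qquad j=1,2,3.
\end{equation}
For $j=1,2$, this holds because convolution with $v$ maps $L^1+L^2$ to
$L^2\cap L^\infty$. For $j=3$, it holds because this convolution maps $L^1$ to
$L^1\cap L^\infty$.

\emph{One-body operators.} The last auxiliary statement was used in the proof
of Theorem \ref{thm:rigid}.

\begin{lemma}\label{lem:onebody}
Let $M$ be bounded and exchange symmetric on $\h\otimes\h$. Suppose that
$(q^u\otimes q^u)M\,u\otimes u=0$ for all $u\ne0$. Then $M=O_1+O_2$ on
$\h\otimes_s\h$ for a bounded operator $O$.
\end{lemma}

\subsection{Proofs of Lemmas \ref{lem:FB}, \ref{lem:FBglobal},
\ref{lem:frame}, \ref{lem:blocks}, \ref{lem:prop} and \ref{lem:onebody}}
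\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:FB}]
Write $u=\phi+y$ and $w=u+d$. Then \eqref{eq:FB} becomes
\[
i\partial_ty=f(t,y,d),\quad y_0=0,\qquad\qquad
i\partial_td=g(t,y,d),\quad d_T=0,
\]
where
\[
f=A_V(u,w)u-A_{\re V}(\phi,\phi)\phi,\qquad g=A_V(u,w)^*w-A_V(u,w)u.
\]
For $\|y\|,\|d\|\le\frac14$ we have $|\la w,u\ra|\ge\frac38$. On this convex
set, the first and second real derivatives of $f$ and $g$ in $(y,d)$ are
bounded by a universal constant. Moreover,
\[
f(t,0,0)=iA_{\im V}(\phi,\phi)\phi,\qquad g(t,y,0)=-2iA_{\im V}(u,u)u.
\]
Hence there is a universal constant $\ell$ such that
\begin{gather*}
\|f\|\le\ell(\eta+\|y\|+\|d\|),\qquad
\|g\|+\|\partial_yg\|\le\ell(\eta+\|d\|),\\
\|\partial_yf\|+\|\partial_df\|+\|\partial_dg\|\le\ell.
\end{gather*}
Let $E=e^{\ell T}-1$. By \eqref{eq:bern}, for small $c$,
\[
\eta E(1+E)^2\le\eta(e^{3\ell T}-1)\le\tfrac18.
\]

Take $d\in C([0,T];\h)$ with $\|d\|_\infty\le\eta E$, and solve the equation
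for $y$ forward in time. Gr\"onwall's inequality gives
$\|y\|_\infty\le\eta(1+E)E\le\frac18$, so $y$ exists on $[0,T]$. With this $y$,
solve $i\partial_t\tilde d=g(t,y,\tilde d)$, $\tilde d_T=0$, backward in time.
Then $\|\tilde d\|_\infty\le\eta E$. For two inputs $d$ and $d'$, Gr\"onwall's
inequality gives
\[
\|y-y'\|_\infty\le E\|d-d'\|_\infty,\qquad
\|\tilde d-\tilde d'\|_\infty\le\eta(1+E)E\,\|y-y'\|_\infty.
\]
Thus $d\mapsto\tilde d$ is a contraction. Its fixed point solves \eqref{eq:FB},
and $\|y\|+\|d\|\le\eta E(2+E)=\eta(e^{2\ell T}-1)$.

Conversely, the bound on $g$ shows that every solution with
$\|y\|,\|d\|\le\frac14$ has $\|d\|_\infty\le\eta E$. It therefore coincides
with the fixed point.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:FBglobal}]
In this proof we use the Schr\"odinger picture. We first solve the system
without the scalar $\mu_V$. Let $\mathcal B$ be the set of pairs
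$(u,w)\in C([0,T];L^2)^2$ such that both $f=u$ and $f=w$ satisfy
\[
\|f_t-e^{it\Delta}\varphi\|\le\tfrac14,\qquad
\|f_t\|_*\le2C_2M_\varphi\la t\ra^{-3/2}.
\]
This set is complete for the uniform $L^2$ distance, and
$|\la w_t,u_t\ra|\ge\frac7{16}$ on it. Put
$U=v*(\bar wu)/\la w,u\ra$ and define
\begin{align*}
\tilde u_t&=e^{it\Delta}\varphi-i\int_0^te^{i(t-s)\Delta}U_su_s\,ds,\\
\tilde w_t&=e^{it\Delta}\varphi-i\int_0^Te^{i(t-s)\Delta}U_su_s\,ds
+i\int_t^Te^{i(t-s)\Delta}\,\overline{U_s}\,w_s\,ds.
\end{align*}
By \eqref{eq:tri}, the functions $U_su_s$ and $\overline{U_s}w_s$ have
$L^1\cap L^2$ norm at most $C\varepsilon\la s\ra^{-3/2}$. By \eqref{eq:disp}
and $M_\varphi\ge1$, the map $(u,w)\mapsto(\tilde u,\tilde w)$ preserves
$\mathcal B$ if $c'$ is small.

To estimate the difference of two images, we use \eqref{eq:tri} with the norm
$\|\cdot\|_*$ on a factor that is not a difference. This gives the Lipschitz
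constant $C\varepsilon$. So the map has a fixed point, and $w_T=u_T$ there by
construction.

Finally, $\mu_t=\mu_V(u_t,w_t)$ satisfies
$|\mu_t|\le C\varepsilon\la t\ra^{-3/2}$. We multiply $u_t$ by
$\exp(i\int_0^t\mu)$, and $w_t$ by $\exp(i\int_0^T\mu-i\int_t^T\bar\mu)$. The
new pair solves \eqref{eq:FB}. The factors have modulus between
$e^{-C\varepsilon}$ and $e^{C\varepsilon}$, so the stated bounds hold.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frame}]
Since $J(0)\varphi=\|u_T\|e_0$, we have $X_0=e_0^{\otimes N}$. From
\eqref{eq:FB} we get $i\partial_t\la\hat w,f\ra=-\la\hat w,Af\ra$ and
$i\partial_tQ=AQ-QA$. Hence $i\partial_tJ=BJ-JA$. Moreover,
\[
H_N-\sum_jA_j=\frac1{N-1}\sum_{i<j}Z_{ij},\qquad
(J\otimes J)Z=Y(J\otimes J).
\]
These identities give the equation for $X$.

With $\mu=\mu_V(u,w)$ we have $P_2VP_2=(A+\mu)\otimes P$ and
$\la\hat w,A\hat u\ra=\mu$. Hence $P_2(A_1+A_2)P_2=(A+\mu)\otimes P$ as well,
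and $P_2ZP_2=0$. By \eqref{eq:JL}, $p_2Yp_2=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
By exchange symmetry we also have $p_1Mp_1=0$. A block with at most one factor
$q$ has $p_1$ on both sides or $p_2$ on both sides, so it vanishes.

Consider a block $\pi'M\pi$ with $r\ge2$. It changes $\N$ by the number $m$ of
factors $q$ in $\pi'$ minus that in $\pi$. Let $\Phi$ and $\Phi'$ be symmetric,
with $\N\Phi=n\Phi$ and $\N\Phi'=(n+m)\Phi'$. By symmetry and
\eqref{eq:count}, the contribution of the block to
$\la\Phi',\mathbb M^{[r]}_m\Phi\ra$ is bounded by
\[
\frac N2\,\|M^{[r]}\|\,\|\pi'\Phi'\|\,\|\pi\Phi\|
\le\frac N2\,\|M^{[r]}\|\Big(\frac{n+2}N\Big)^{r/2}\|\Phi'\|\,\|\Phi\|.
\]
Different sectors are mapped to orthogonal sectors, so \eqref{eq:block1}
follows. Since $n\le N$, the right side is at most
$C\|M^{[r]}\|(n+1)\|\Phi'\|\|\Phi\|$. Summing over $n$ with the Cauchy--Schwarz
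inequality gives \eqref{eq:block2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prop}]
The weights satisfy
\[
\dot\kappa_j=-\beta-C_1\alpha\kappa_j,\qquad
\kappa_j\ge\tfrac14e^{-\Lambda},\qquad
\kappa_j-\kappa_{j+1}=\tfrac14e^{-\Lambda}.
\]
This gives the monotonicity and \eqref{eq:moments}.

\emph{Part 2.} For $0\le\kappa\le1$ we have
\[
e^{\kappa\N}\G e^{-\kappa\N}
=\G+\sum_{r=2,3}\sum_m(e^{m\kappa}-1)\,\mathbb Y^{[r]}_m.
\]
By \eqref{eq:block2}, there is a universal constant $C_1$ such that
\[
\im\big(e^{\kappa\N}\G e^{-\kappa\N}\big)\le(\beta+C_1\alpha\kappa)(\N+1).
\]
The same inequality holds for $\G^{\ev}$, which is the average of $\G$ and
$(-1)^{\N}\G(-1)^{\N}$. For $\Theta=e^{\kappa_j(\N+1)}\Phi$ we therefore find
\[
\tfrac12\partial_t\|\Theta\|^2
\le(\dot\kappa_j+\beta+C_1\alpha\kappa_j)\la\Theta,(\N+1)\Theta\ra
+\|\Theta\|\,\|F\|_{j,t}.
\]
The first term vanishes, and \eqref{eq:duhamel} follows.

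\emph{Part 3.} By \eqref{eq:duhamel}, $\|X_t\|_{0,t}\le\|X_0\|_{0,0}=e\le3$.
The odd part vanishes at $t=0$ and solves
\[
i\partial_tX^{\odd}=\G^{\ev}X^{\odd}+\G^{\odd}X^{\ev}.
\]
By \eqref{eq:block1} and \eqref{eq:moments},
\[
\|\G^{\odd}X^{\ev}\|_{1,t}\le C\alpha N^{-1/2}\|(\N+1)^{3/2}X\|_{1,t}
\le C\alpha e^{2\Lambda}N^{-1/2}.
\]
We insert this into \eqref{eq:duhamel} and use $\dot\Lambda=C_1\alpha$.

\emph{Part 4.} Let $\Xi=X_T/\|X_T\|$, and let $\gamma$ be its $k$-particle
reduced density matrix. Let $\Pi_0$, $\Pi_1$ and $\Pi_2$ be the projectors onto
the subspaces on which $\sum_{j\le k}q_j$ equals $0$, equals $1$, and is at
least $2$. Since $J(T)$ is an isometry with $J(T)\hat u_T=e_0$, and since
$\Pi_0=p^{\otimes k}$ has rank one,
\[
\Tr\big|\gamma_T^{(k)}-P(T)^{\otimes k}\big|=\Tr|\gamma-\Pi_0|
\le2\|(1-\Pi_0)\Xi\|^2+2\Tr|\Pi_1\gamma\Pi_0|+2\Tr|\Pi_2\gamma\Pi_0|.
\]
We have $1-\Pi_0\le\sum_{j\le k}q_j$ and $\Pi_2\le\sum_{i<j\le k}q_iq_j$. By
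\eqref{eq:count},
\[
\|(1-\Pi_0)\Xi\|^2\le\frac kN\la\Xi,\N\Xi\ra,\qquad
\Tr|\Pi_2\gamma\Pi_0|\le\|\Pi_2\Xi\|\le\frac kN\|\N\Xi\|.
\]
The remaining trace norm is the supremum of $|\la\Xi,\Pi_0O\Pi_1\Xi\ra|$ over
$k$-particle operators $O$ with $\|O\|\le1$. The operator $\Pi_0O\Pi_1$ lowers
$\N$ by one, so it exchanges the even and the odd sector. Hence
\begin{align*}
\Tr|\Pi_1\gamma\Pi_0|
&\le\|\Xi^{\odd}\|\,\|\Pi_1\Xi^{\ev}\|+\|\Pi_1\Xi^{\odd}\|\\
&\le\sqrt{\frac kN}\Big(\|\Xi^{\odd}\|\,\|\N^{1/2}\Xi\|
+\|\N^{1/2}\Xi^{\odd}\|\Big).
\end{align*}
By \eqref{eq:moments}, \eqref{eq:apriori} and $\|X_T\|\ge\frac12$, each of the
three terms is at most $Ce^{3\Lambda(T)}k/N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:onebody}]
The vector $M\,u\otimes u$ is symmetric. By hypothesis, it is therefore of the
form $u\otimes b(u)+b(u)\otimes u$. Contracting with any $w$ such that
$\la w,u\ra\ne0$, we find $b(u)=A_M(u,w)u$. So $b$ is holomorphic on
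$\h\setminus\{0\}$ and homogeneous of degree one. The choice $w=u$ gives
$\|b(u)\|\le\frac32\|M\|\|u\|$.

For linearly independent $u$ and $u'$, the entire function
$z\mapsto b(u+zu')$ grows at most linearly, so it is affine. Its slope is
$\lim_{z\to\infty}b(u/z+u')=b(u')$. Thus $b$ is a bounded linear operator $O$.
The claim follows because the vectors $u\otimes u$ span a dense subspace of
$\h\otimes_s\h$.
\end{proof}

\end{document}
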